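\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\buzz}[1]{\textbf{#1}}
\newcommand{\var}[1]{\mathrm{#1}}
\newcommand{\nil}{\bot}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\ \rule{1ex}{0.8em}\medskip}

\begin{document}

\title{Self-Stabilizing Skip Graphs in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic protocol that turns any weakly connected network of $n$ nodes into a skip graph in $O(\log n)$ synchronous rounds, whatever the initial contents of the memories and channels. The nodes need only a polynomial upper bound on $n$, and the time is optimal. During recovery, the space and communication of each node exceed its own share of the initial state by at most a polylogarithmic factor. Afterwards a node keeps its skip graph pointers and at most three others, and uses $O(\log n)$ words per round. Earlier self-stabilizing overlays reached logarithmic time only by forming a clique or by taking advice from an honest supervisor. The same protocol stabilizes any overlay of logarithmic degree that is defined on the ranks of the keys, including hypercubic networks and constant-degree expanders.
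\end{abstract}

\section{Introduction}

A peer-to-peer system is held together by the addresses that its nodes store. Structured overlays arrange these addresses so that any resource can be found in a logarithmic number of hops, and the skip graph of Aspnes and Shah~\cite{AS03} does so while keeping the resources in key order. These guarantees last only as long as the pointers are right. Aspnes and Shah showed how to undo, in finite time, the effect of crashes on a skip graph that was once correct. They ended by asking for a more efficient mechanism, and for one that is \buzz{self-stabilizing}~\cite{Dij74}, that is, able to recover from an arbitrary state.

Self-stabilizing overlays have since become a field of their own~\cite{FSS20}. The natural goal is recovery in $O(\log n)$ rounds with no node doing much more work than its share of the damage requires. Known protocols give up one half of this goal or both. Skip$^+$~\cite{JRS14} stabilizes in $O(\log^2 n)$ rounds with high probability, but degrees can become linear on the way. The Transitive Closure Framework~\cite{BGP13} takes $O(\log n)$ rounds by first building a clique. Avatar~\cite{Ber15} builds a search tree in $O(\log^2 N)$ expected rounds, where $N$ is a known bound on $n$, and raises the maximum degree by an expected factor of $O(\log^2 N)$. It uses shared random bits that are hidden from the adversary. Aradhya and Scheideler~\cite{AS25} recently obtained a sorted list in $O(\log n)$ rounds with the help of an honest supervisor that sees the whole network. They cite the $O(\log^2 n)$ bound of Skip$^+$ as the best known without a supervisor or a clique.

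The problem is easier if all nodes start together with clean memories~\cite{AAC05}. In that setting $O(\log n)$ rounds suffice with randomization~\cite{GHSW23,HKI26}, and the best published deterministic bound with small communication is, to our knowledge, $O(\log^2 n)$~\cite{GHSS17}.

\subsection{Our approach}

We meet both halves of the goal, deterministically and from an arbitrary state. The formal statement is Theorem~\ref{thm-main} below.

On a fixed network, a fast algorithm can be made self-stabilizing by recomputing it continually and overwriting the old results~\cite{AV91,LSW09}. This fails in an overlay, where the memory is the network. A corrupted variable may hold the only address that joins two halves of the system, so it cannot be overwritten. Nor can a node drop the address once some test has shown it to be redundant, because the initial state may claim that the test has just succeeded. Keeping every address is no better, since degrees then grow without bound.

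We start a new \buzz{run} of a construction algorithm in every round, so the nodes need no common clock. Each run obeys local rules that preserve connectivity and limit degrees even if its state is garbage. A run that starts cleanly builds the skip graph and then disposes of every other address it has touched, including its input, without breaking these rules. Hence a corrupted run may enlarge the garbage once, but no later run enlarges it again. After one run length the inputs are connected, and after another the outputs are right. A local certificate and an alarm counter then switch the machinery off at all nodes in the same round.

Section~\ref{sec-skip} defines the target structure and its certificate, and Section~\ref{sec-build} builds it deterministically from a clean start. Section~\ref{sec-runs} makes the construction safe against corruption. Section~\ref{sec-repair} gives the repair mechanism and proves convergence, and Section~\ref{sec-congestion} bounds its congestion. Sections~\ref{sec-related} and~\ref{sec-conclusion} discuss related work and open problems.

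\subsection{Model}

There is a set $V$ of $n$ nodes, where $2\le n\le N$ and $N$ is known to all. Logarithms are to base $2$, and a word has $\Theta(\log N)$ bits. Each node has a distinct \buzz{key}, a \buzz{membership vector} and an \buzz{address}, each of $O(1)$ words. These and the program cannot be corrupted. Addresses can be stored, copied, sent and tested for equality, and a message can be sent only to a known address. Keys are plain data and cannot be used to reach a node. As in~\cite{AS03}, the address of a crashed node reads as $\nil$, so every address belongs to a member of $V$.

Computation proceeds in \buzz{synchronous rounds} $1,2,\ldots$, but the nodes do not know the round number. A message sent in one round is received in the next. Local computation is free. A \buzz{configuration} consists of the memories and the messages in transit at the end of a round. Its \buzz{knowledge graph} has an undirected edge $\{v,w\}$ whenever the address of $w$ is in the memory of $v$ or in a message to $v$. The initial configuration is arbitrary, except that its knowledge graph must be connected.

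The \buzz{load} of $v$ in a round is the number of words that $v$ stores, sends and receives, plus the number of copies of its address in the system. In particular, it bounds the degree of $v$. Let $d(v)$ be one more than the number of words initially stored at $v$ or in transit to $v$, plus the initial number of copies of its address.

\begin{theorem}
\label{thm-main}
There is a deterministic protocol with the following properties from every initial configuration with a connected knowledge graph.
\begin{enumerate}
\item Within $O(\log N)$ rounds the system reaches a configuration that it never leaves. In this configuration every node holds its pointers in the skip graph on $V$ and at most three other addresses, and has load $O(\log N)$.
\item In every round, every node $v$ has load $O(d(v)\log^9 N)$.
\end{enumerate}
\end{theorem}

Under the usual assumption $N=n^{O(1)}$, the time is $O(\log n)$. Theorem~\ref{thm-lower} recalls why this is optimal.

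\section{Skip graphs and their certificates}
\label{sec-skip}

Let each node $x$ have a membership vector $m(x)=m(x)_0\cdots m(x)_{h-1}\in\{0,1\}^h$, where $h=O(\log N)$. The \buzz{skip graph} on a set $C$ of nodes has, for each $\ell\le h$ and each $w\in\{0,1\}^\ell$, a doubly-linked list at level $\ell$. This list holds, in key order, the nodes of $C$ whose vectors begin with $w$. If the vectors are random and $h=\lceil3\log N\rceil$, then with probability at least $1-1/N$ no list at level $h$ has two nodes, so nothing is lost by stopping there. Our results hold for every choice of vectors.

The \buzz{rank} of a node is its position in $C$ in key order. For $2\le\nu\le N$, fix a simple graph $H_\nu$ on $\{1,\ldots,\nu\}$ of maximum degree $O(\log N)$. It must contain the \emph{cycle edges} $\{i,i+1\}$ and $\{\nu,1\}$ and the \emph{tree edges} $\{i,\lfloor i/2\rfloor\}$. For Theorem~\ref{thm-main} it has no other edges, and so gives each node at most three neighbors besides those at level $0$.

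Each node keeps a \buzz{table} with the $O(\log N)$ fields shown in Table~\ref{tab-fields}. Here $X\in\{L,R\}$ is a side and $\sigma$ is a bit. A table with the listed values is \buzz{correct for $C$}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|p{0.66\textwidth}|}
\hline
Field & Correct value at $x$\\
\hline
size, rank, root & $|C|$, the rank of $x$, and the least key in $C$\\
\hline
$\var{link}[j]$ & the address of the node of rank $j$, for each neighbor $j$ of $x.\var{rank}$ in $H_{|C|}$\\
\hline
$\var{neighbor}[X][\ell]$, $\ell\le h$ & the address of the next node on side $X$ in the level-$\ell$ list of $x$, or $\nil$\\
\hline
$\var{next}[X][\ell][\sigma]$, $\ell<h$ & the key of the nearest node $y$ on side $X$ in that list with $m(y)_\ell=\sigma$, or $\nil$\\
\hline
\end{tabular}
\end{center}
\caption{The table of a node $x$.}
\label{tab-fields}
\end{table}

Each node $x$ checks the following constraints.
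\begin{enumerate}
\item $2\le x.\var{size}\le N$ and $1\le x.\var{rank}\le x.\var{size}$. The links of $x$ are those prescribed by $H_{x.\var{size}}$, and none is $\nil$. If $x.\var{rank}=1$, then $x.\var{root}$ is the key of $x$.
\item If $y=x.\var{link}[j]$, then $y$ has rank $j$, has the same size and root as $x$, and satisfies $y.\var{link}[x.\var{rank}]=x$. If $j=x.\var{rank}+1$, then $y$ has a larger key than $x$.
\item The level-$0$ neighbors of $x$ are its links for the ranks $x.\var{rank}\pm1$, with $\nil$ for a rank that is out of range.
\item Let $\ell<h$ and $y=x.\var{neighbor}[X][\ell]$. Then $x.\var{next}[X][\ell][\sigma]$ is $\nil$ if $y=\nil$, is the key of $y$ if $m(y)_\ell=\sigma$, and equals $y.\var{next}[X][\ell][\sigma]$ otherwise.
\item For $\ell<h$, the node $x.\var{neighbor}[X][\ell+1]$ has key $x.\var{next}[X][\ell][m(x)_\ell]$, or both are $\nil$.
\item The nodes whose tables point to $x$ are exactly the nodes to which $x$ points.
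\end{enumerate}

For this purpose each node $y$ sends a \buzz{heartbeat} to every node $x$ in its table. The heartbeat holds the address, key, vector, size, rank and root of $y$. It also names the fields of $y$ that point to $x$, and gives the next fields of $y$ at the corresponding levels. So $y$ sends $O(\log N)$ words in all. A constraint that cannot be evaluated from the heartbeats counts as violated.

Correct tables pass the check. The converse holds locally. Let $\lambda=\lfloor\log N\rfloor$ and $D=3\lambda+1$, and measure distance along table pointers.

\begin{lemma}
\label{lem-sound}
If every node within distance $D$ of $v$ satisfies the constraints, then there is a set $C\ni v$ whose tables are all correct for $C$. All of $C$ lies within distance $2\lambda$ of $v$.
\end{lemma}
\begin{proof}
Let $\nu=v.\var{size}$ and $\rho=v.\var{root}$. Call the link of a node of rank $i>1$ for rank $\lfloor i/2\rfloor$ its parent. By Constraints 1 and 2, following parents from $v$ leads in at most $\lambda$ steps to a node $u_1$ of rank $1$ and key $\rho$. For $2\le j\le\nu$, let $u_j=u_{\lfloor j/2\rfloor}.\var{link}[j]$. Then $u_j$ is within distance $2\lambda$ of $v$ and has size $\nu$, root $\rho$ and rank $j$. Let $C=\{u_1,\ldots,u_\nu\}$.

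Let $z$ be any node within distance $2\lambda+1$ of $v$ that has size $\nu$, root $\rho$ and rank $j$. Its chain of parents stays within distance $D$ of $v$. The chain ends at a node with key $\rho$, which must be $u_1$. By Constraint 2, each member of the chain is its parent's link for its rank. Descending the chain therefore gives $z=u_j$.

Applying this to $v$ and to the links of each $u_i$ shows that $v\in C$ and that $u_i.\var{link}[j]=u_j$. The keys of $u_1,\ldots,u_\nu$ increase, so all sizes, ranks, roots and links in $C$ are correct. By Constraint 3, so is level $0$.

Suppose that the pointers at level $\ell<h$ are correct. By Constraint 4 and induction from the ends of each list, the next fields at level $\ell$ are correct. Since keys are distinct, Constraint 5 then makes the pointers at level $\ell+1$ correct.
\end{proof}

\section{Algorithms for building a skip graph}
\label{sec-build}

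In this section there are no faults and all nodes start together. The input is a simple undirected graph $G$ with at most $N$ nodes, none of them isolated.

A node of degree $\delta$ simulates $\delta$ \buzz{processors}, one for each incident edge. A processor is named by the key of its node and an index. There are fewer than $N^2$ processors. The two processors of an edge are \buzz{partners}, and the edge takes the smaller of their names.

Processors communicate over two-way \buzz{links}. A \buzz{ring} is a cyclic sequence of processors in which each is linked to the next. Initially partners are linked, each processor is linked to itself, and the processors of each node form a ring.

In one step of a \buzz{link algorithm}, processors exchange data over their links and make introductions. A processor $q$ with links to $p$ and $p'$ may \buzz{introduce} them, which creates a new link between $p$ and $p'$. We also describe this by saying that $q$ hands its end of the link with $p$ to $p'$. Links are never deleted.

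An algorithm has \buzz{cost} $\beta$ if each processor takes part in at most $\beta$ introductions altogether, in any of the three roles, and stores, sends and receives at most $\beta$ words in each step. All our algorithms follow a schedule that depends only on $N$.

\subsection{The array operations}

We use two classical facts.
\begin{itemize}
\item For every $M$ there is a comparator network of depth $O(\log M)$ that sorts $M$ items~\cite{AKS83}.
\item If $M$ is a power of two, every permutation of $M$ items can be carried out in $O(\log M)$ steps, each of which exchanges disjoint pairs of items whose positions differ in one bit~\cite{Ben65}.
\end{itemize}

\begin{lemma}
\label{lem-array}
Let $S\ge2$, and let the processors be partitioned into rings. In $O(\log S)$ steps and with cost $O(\log^2S)$, each processor can learn whether its ring has fewer than $S$ members, and each such ring can be made into an \buzz{array}.

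In an array of $\mu$ processors, all members know $\mu$, their positions, and the least name, which becomes the name of the ring. They simulate $M=O(\mu)$ \buzz{cells}, where $M$ is a power of two and $M/\mu$ exceeds any desired constant. Cell $i$ is at position $i\bmod\mu$, and cells whose numbers differ by a power of two are linked. Each of the following operations then takes $O(\log S)$ steps and has cost $O(\log S)$.
\begin{enumerate}
\item \buzz{Scan}: compute prefix or suffix sums of the cells under an associative operation on $O(1)$ words.
\item \buzz{Sort}: given $O(1)$ items per processor, each with $O(1)$ words and possibly a link end, place them in the first cells in sorted order.
\item \buzz{Pair}: given $O(1)$ labels per processor, none occurring more than twice, link the holders of equal labels.
\end{enumerate}
\end{lemma}
\begin{proof}
By pointer doubling, each processor obtains links at distance $2^g$ along its ring, for all $g\le\log S+O(1)$. It also finds the least name among the $2^g$ successive processors starting at itself, together with the first two positions at which this name occurs. Take $2^g\ge2S$. If $\mu<S$, the name occurs twice. Whenever it occurs twice, the two positions differ by exactly $\mu$. So every processor decides correctly whether $\mu<S$, and in that case the first occurrence gives its position. The doubling links also supply the required links between cells, and a scan is a doubling computation over them.

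Next we wire a sorting network on the $M$ cells. Each of its $O(\log M)$ layers is a matching that depends only on $M$, so every cell can compute the exchanges that carry out this permutation. Each cell creates a link to itself and sends one end through these exchanges. This links it to its mate, at cost $O(\log M)$ per layer. All layers are wired simultaneously.

To sort, we pad the items with dummies and run the network. To pair, we attach to each label the end of a link to its holder and sort by label. Equal labels are now in adjacent cells, and two introductions link their holders.
\end{proof}

Scans include broadcasts and minima, over the whole array or over blocks of consecutive cells. Results of a sort can be returned to the origin of each item over an attached link.

\subsection{The merge operation}

Suppose that the edges at each vertex of a graph have \emph{port numbers} $0,\ldots,\deg-1$. A sequence $\theta_1,\ldots,\theta_W$ defines a walk as follows~\cite{Kou02}. Having arrived at a vertex through port $i$, step $j$ leaves through port $(i+\theta_j)\bmod\deg$. The first step uses $i=0$. Each step acts as a \emph{bijection} on the pairs (vertex, arrival port). The next lemma is standard~\cite{AKL79,Kou02}.

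\begin{lemma}
\label{lem-walk}
There is a constant $\gamma$ such that for every $k\ge2$ some sequence of length $W\le k^\gamma$ has the following property. In every simple graph with degrees less than $k$, its walk from any non-isolated vertex visits at least $k$ vertices or a whole component.
\end{lemma}
\begin{proof}
First consider connected graphs with at most $k^2$ vertices and degrees less than $k$. If the $\theta_j$ are independent and uniform modulo $k!$, the walk is a simple random walk. Its expected cover time is at most twice the number of edges times the number of vertices~\cite{AKL79}, which is at most $k^5$. So each block of $2k^5$ steps covers the graph with probability at least $1/2$. There are $2^{O(k^3\log k)}$ choices of graph, ports and start. Hence one sequence of length $O(k^9)$ covers them all.

Now suppose that in some graph this walk visits a set $U$ of fewer than $k$ vertices that is not a component. The edges incident to $U$ form a connected graph with at most $k^2$ vertices, one of them outside $U$. If we keep the ports at $U$, the walk in this graph is unchanged and fails to cover it. This is a contradiction.
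\end{proof}

Our rings will always be unions of the initial rings. A ring is \buzz{complete} if it holds exactly the processors of one component of $G$.

\begin{lemma}
\label{lem-merge}
Let $s\ge1$ and $k=\max(2,\lfloor s^{1/(\gamma+2)}\rfloor)$. Suppose that every ring is complete or has at least $s$ processors. In $O(\log sk)$ steps and with cost $O(\log^2sk)$, rings can be merged so that every ring is complete or has at least $sk$ processors.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-array} with $S=sk$. Call a ring \emph{small} if it has fewer than $sk$ processors, and \emph{big} otherwise. Two distinct rings are adjacent if some edge of $G$ has a processor in each. Between two adjacent small rings we use only the edge with the least name. We will select a forest of edges and splice the rings along it.

\medskip\noindent\emph{Visits.}
A small ring is \emph{heavy} if it is adjacent to at least $k$ small rings, and \emph{light} otherwise. The light rings induce a graph $\Gamma$ with degrees less than $k$. Regard all big rings together as a single vertex $0$. Order the vertices with $0$ first, then the heavy rings by name, and then the light rings by name.

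Every vertex \emph{visits} itself at time $0$. Vertex $0$ and each heavy ring visit all adjacent small rings at time $1$. A light ring that is not isolated in $\Gamma$ visits, at each time $j\le W$, the ring reached by $j$ steps of its walk from Lemma~\ref{lem-walk}. Thus every visit by $r$ at a time $j\ge1$ arrives over an edge from a vertex that $r$ visits at time $j-1$.

\medskip\noindent\emph{The forest.}
The \emph{mark} of a vertex $x$ is the lexicographically least pair $(r,j)$ such that $r$ visits $x$ at time $j$. We call $r$ the \emph{owner} of $x$. If $j\ge1$, then $x$ selects an edge over which this visit arrives. The other end of that edge has a smaller mark. So these edges form a forest $F$, whose roots are the vertices that own themselves. The root of a tree is no later in the order than the owner of any of its members.

Let $r$ be a root, and suppose that $r$ owns everything it visits up to time $j$. Then all these vertices lie in the tree of $r$. This follows by induction on the time, since the parent of each one other than $r$ was visited by $r$ earlier.

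Call a root $r\ne0$ \emph{blocked} if it visits a ring that it does not own. A blocked root takes an earliest such visit, say to $z$, and selects the edge over which it arrives. By the last paragraph this edge starts in the tree of $r$. The owner of $z$ precedes $r$, so the edge ends in a tree whose root precedes $r$. Each tree of $F$ thus adds at most one edge, and it leads to a tree with an earlier root. Therefore all selected edges together form a forest $F'$, and each tree of $F'$ contains $0$ or an unblocked root.

\medskip\noindent\emph{Sizes.}
When $0$ is split back into the big rings, its tree falls apart into trees that each contain a big ring. Every other tree of $F'$ contains an unblocked root $r$ and all the rings that $r$ visits.

If there are at least $k$ of these rings, none of them is complete, so together they have at least $sk$ processors. Otherwise $r$ is light, and by Lemma~\ref{lem-walk} the rings it visits form a component of $\Gamma$. None of them is adjacent to a big or heavy ring, since it would then have an owner preceding $r$. So they make up a whole component of $G$.

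\medskip\noindent\emph{Splicing.}
The two processors of each selected edge exchange their successors, using $O(1)$ introductions. These exchanges are disjoint transpositions applied to the successor permutation, so they commute. Applied one at a time, each joins two different cycles, because the selected edges form a forest. Each tree therefore becomes one ring.

\medskip\noindent\emph{Implementation.}
Partners tell each other the names of their rings, or that their rings are big. With $O(1)$ sorts, scans and further messages between partners, each small ring discards parallel edges, learns which of itself and its neighbors are heavy, and numbers its ports in $\Gamma$. Visits by big and heavy rings are reported over partner links. It remains to follow all the walks at once.

For each port $i$, a light ring $x$ reserves a block of consecutive cells $(x,i,j)$, $0\le j\le W$. This needs at most $k(W+1)\le\max(s,2^{\gamma+2})$ cells. A ring with a port is not complete and has at least $s$ processors, so there is room.

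Suppose that an edge joins port $i$ of $x$ to port $i'$ of $y$. We link $(x,i,j)$ to $(y,i',j)$ for every $j$, and call these cells \emph{twins}. For $j=0$, pair each cell with the processor of the edge and introduce across the partner link. Once twins are linked for all $j<2^g$, the cells with index $j$ use two introductions to link those with index $j+2^g$. So $O(\log W)$ steps suffice.

Now pair each cell $(x,i,j-1)$ with $(x,(i+\theta_j)\bmod\deg_\Gamma x,\,j)$, and let the latter introduce the former to its twin. Since each step of the walk is a bijection, the new links arrange the cells in disjoint paths of $W+1$ cells. The path starting at $(r,0,0)$ is the walk of $r$, and a cell $(x,i,j)$ on it represents a visit to $x$ at time $j$ through port $i$. Pointer doubling performs a scan along all these paths in $O(\log W)$ steps with cost $O(\log W)$.

A scan along the paths tells each visit the name of its visitor. Scans in each ring find its mark and announce its owner. A second scan along the paths finds the first visit, if any, to a ring not owned by the visitor; its edge is selected if the time is positive. A heavy root instead learns the owners of its neighbors over partner links. Finally, a scan in each block reports selections to the processor of the edge.

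In all we used $O(1)$ array operations and $O(\log W)=O(\log k)$ further steps, which gives the stated bounds.
\end{proof}

\subsection{The build operation}

\begin{lemma}
\label{lem-build}
There is a link algorithm with $O(\log N)$ steps and cost $O(\log^2N)$ after which the first processor of each node holds the correct table for its component of $G$. The pointers of the table are represented by links.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-merge} repeatedly, starting with $s=1$ and replacing $s$ by $sk$, until $s\ge N^2$. Every ring is then complete. In each application,
\[
\max\left(2s,\;s^{1+1/(2\gamma+4)}\right)\le sk\le2s^2 .
\]
So the values $\log sk$ grow geometrically, and the last is $O(\log N)$. Their sum is $O(\log N)$, and the sum of their squares is $O(\log^2N)$.

Make each ring an array, with $S=N^2$. Sorting the first processors by key gives the ranks, the size $\nu$ and the root. Split $H_\nu$ into $O(\log N)$ matchings by a fixed rule, and create the links of each matching by one pairing. For each level $\ell$, sort the first processors by the first $\ell$ bits of their vectors and then by key. Adjacent items with the same prefix are the neighbors at level $\ell$, and scans give the next fields. These $O(\log N)$ array operations are performed simultaneously.
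\end{proof}

\section{Fault tolerance}
\label{sec-runs}

We now package the construction so that it is harmless in any state and leaves nothing behind when started cleanly.

A \buzz{run} has steps $0,1,\ldots,T$, one per round, and each of its messages is tagged with the step in which it was sent. A copy of an address inside a run is called a \buzz{token}. At step $0$ each node is given a possibly empty set of input tokens for other nodes. At step $T$ it sends nothing and \buzz{releases} all its tokens. It may also release a table, whose pointers must be among these tokens.

Each node has a \buzz{budget} $b$ in the run. At steps $0$ and $1$, after receiving its messages, it sets $b$ to the number of tokens it holds. Later $b$ does not increase. The budget is stored in unary, so a corrupted budget is no larger than the memory it occupies. For a parameter $B$, every step must obey the following rules.

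\begin{description}
\item[Rule 1.] A node creates tokens only for itself, and at most $Bb$ of them.
\item[Rule 2.] A node sends at most $B$ words to $w$ for each token for $w$ that it keeps through this step. A token placed in a message is given up by the sender.
\item[Rule 3.] A node destroys a token only if it is for the node itself, or if it keeps another token with the same address.
\item[Rule 4.] Besides its tokens and budget, a node keeps at most $Bb$ words.
\end{description}

A node can check these rules by itself. If the action prescribed by its program is undefined or breaks a rule, it sets $b=0$ and erases everything in the run except its tokens. A node with budget $0$ only collects incoming tokens, and releases no table. So the rules hold from every state.

\subsection{Corrupted runs}

The \buzz{token graph} of a run joins $v$ to $w$ if a token for $w$ is at $v$ or in transit to $v$.

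\begin{lemma}
\label{lem-corrupt}
Consider a run in an arbitrary state between two steps. Let $e(v)$ be the number of its words at $v$ or in transit to $v$, plus the number of its tokens for $v$.
\begin{enumerate}
\item Nodes that are connected in the token graph remain connected in it, and are connected by the released tokens.
\item The run puts load $O(T^2B^3e(v))$ on $v$ in each step, and $v$ has degree $O(T^2B^2e(v))$ in the graph of released tokens.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ sends a token for $w$ to $u$, then by Rule 2 it keeps a token for $u$. So the edge $\{v,w\}$ is replaced by a path through $u$. By Rule 3, destroying a token removes no edge other than a loop. This proves the first part.

The budget of $v$ is at most $e(v)$ from now on, whether it is read from memory or set at step $1$. By Rule 1, at most $(1+TB)e(v)$ tokens for $v$ ever exist. So $v$ receives at most $e(v)$ words in the next step and, by Rule 2, at most $B(1+TB)e(v)$ words in each later step. Over at most $T$ steps it collects $O(T^2B^2e(v))$ tokens, which gives the degree bound. It sends at most $B$ words per token, and Rule 4 bounds the rest of its memory.
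\end{proof}

\subsection{Fresh runs}

A run is \buzz{fresh} if it is executed from step $0$ on, with no corruption. Its \buzz{input graph} $G$ is the simple graph underlying its input tokens.

\begin{lemma}
\label{lem-fresh}
There is a program for runs, with $T=O(\log N)$ and $B=O(\log^2N)$, such that the following holds in every fresh run. Each node that is not isolated in $G$ releases the correct table for its component, and no address outside that table. Isolated nodes do nothing. The load of $v$ is $O(B\deg_G v)$.
\end{lemma}
\begin{proof}
At step $0$, each node sends a \buzz{hello}, containing a new token for itself, to each of its input addresses. At step $1$ a node of degree $\delta$ in $G$ therefore holds tokens for all its neighbors, and its budget is between $\delta$ and $2\delta$. This is true even if its own input was empty. It destroys duplicates and sets up its processors. Partners exchange names, using a further token of the sender for identification; that token is then destroyed as a duplicate.

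\medskip\noindent\emph{Simulating links.}
Each end of a link holds its own token for the node at the other end. It also knows the index under which the other end files the link, so that a message can name its link. To introduce $p$ and $p'$, processor $q$ asks each for a new token for its own node and a new index, and forwards each answer to the other. Thus one step of a link algorithm takes $O(1)$ steps of the run, and no node ever copies the address of another. If the algorithm has cost $O(\log^2N)$, the rules hold with $B=O(\log^2N)$.

\medskip\noindent\emph{Rewinding.}
The links created by a link algorithm can be removed within the same bounds. We treat its steps in reverse order, with two rounds for each. Suppose that $q$ introduced $p$ and $p'$. The links $\{q,p\}$ and $\{q,p'\}$ used for this are older, so they still exist. Both $p$ and $p'$ send their tokens of the new link to $q$ over the older links. Then $q$ destroys them as duplicates of the tokens it holds for the older links. This obeys Rules 2 and 3.

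\medskip\noindent\emph{Building the table.}
Run the algorithm of Lemma~\ref{lem-build}. The two ends of each link in the table send each other new tokens, and set these aside as the table's pointers. Then rewind. Apart from tokens for itself, a node now holds its table and one input token for each of its processors.

\medskip\noindent\emph{Disposing of the input.}
Order the processors of each component cyclically by name. Consecutive processors are at the same node or at nodes joined by a cycle edge of $H_\nu$. So, by sending new tokens along table pointers, the nodes link their processors into a ring that does not depend on the input tokens. Make this ring an array.

Partners now tell each other their positions in the array. Each processor forms an item from its input token and the position of its partner, and the items are sorted by that position. The tokens travel inside messages along the links of the sorting network, as Rule 2 allows. Since the partner map is a permutation, each item ends at the position it names. So every input token arrives at the node it points to, which destroys it by Rule 3.

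Finally, rewind the construction of the array. Each remaining token outside the table is a token for its holder or a duplicate of a table pointer, and is destroyed. The nodes wait until step $T$ and release their tables. Every stage takes $O(\log N)$ steps and puts load $O(\log^2N)$ on each processor.
\end{proof}

\section{Repair mechanism}
\label{sec-repair}

Fix $T$ and $B$ as in Lemma~\ref{lem-fresh}, and let $K=2T+2D+2$. Each node has the following variables.
\begin{itemize}
\item A table.
\item A \buzz{store} of further addresses, each with a timer in $\{1,\ldots,T\}$.
\item A \buzz{counter} in $\{0,\ldots,K\}$, which it includes in its heartbeats.
\item Its state in each of the $T$ runs in progress, indexed by the last step executed. An empty state takes no space.
\end{itemize}
We may assume that the initial memories and messages have this form, since a node can discard anything else after moving the addresses in it to the store.

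\medskip\noindent\textbf{Algorithm 1: one round at node $v$.}
\begin{enumerate}
\item Execute the next step of each run. If the run that reaches step $T$ releases a table, adopt that table.
\item \buzz{Refresh} every address that was in the table at the start of the round, was just released, or was just received in a heartbeat: put it in the store with timer $T$. Then remove from the store the address of $v$ and all addresses in the current table. The addresses now in the table or the store are \buzz{resident} in this round.
\item Raise an \buzz{alarm} if any of the following holds:
\begin{enumerate}
\item the contents of the table changed in this round;
\item the store is not empty;
\item a hello arrived from a node that is not in the table;
\item the table and the heartbeats just received violate a constraint of Section~\ref{sec-skip}.
\end{enumerate}
\item If there is an alarm, set the counter to $0$. Otherwise set it to $\min(K,c+1)$, where $c$ is the minimum of its old value and the counters in the heartbeats.
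\item Execute step $0$ of a new run. If the counter is less than $K$, then $v$ is \buzz{awake}, and its input has a token for each resident address other than its own. Otherwise its input is empty.
\item Decrease all timers, and delete the addresses whose timers reach $0$. Send heartbeats.
\end{enumerate}

Write $c_t(v)$ for the counter of $v$ after round $t$. Note that $c_{t}(v)\le c_{t-1}(v)+1$. Let $P_t$ be the graph that joins each node to its resident addresses in round $t$. Every run started in round $1$ or later is fresh, because the tags keep the messages of different runs apart.

A configuration is \buzz{legal} if all tables are correct for $V$, all stores and runs are empty, all counters equal $K$, and the messages in transit are exactly the heartbeats. A round of Algorithm 1 leaves a legal configuration unchanged.

\subsection{Maintaining the invariant}

\begin{lemma}
\label{lem-connected}
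The knowledge graph is always connected, and $P_t$ is connected for every $t>T$.
\end{lemma}
\begin{proof}
Each run preserves connectivity by Lemma~\ref{lem-corrupt}. Ignoring loops, every address that a run releases, and every address in a table, store or heartbeat, is resident in the round in which it is processed. A resident address is deleted only from a nonempty store. In that case the node has raised an alarm and is awake, so it has just copied the address into the new run. Hence the knowledge graph stays connected.

Now consider the end of a round $t\ge1$. Each address in a store is also a token in the run just started, and each heartbeat gives the same edge as a table pointer. So the tables and the token graphs of the $T$ runs together form a connected graph.

The addresses in the tables are refreshed in round $t+1$. The runs end in rounds $t+1,\ldots,t+T$, and their released tokens are refreshed at those times. An address refreshed in round $r$ is resident in rounds $r,\ldots,r+T-1$. So all these addresses are resident in round $t+T$, and $P_{t+T}$ is connected by Lemma~\ref{lem-corrupt}.
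\end{proof}

\subsection{Spreading alarms}

In the next two lemmas, distances are measured along the table pointers at the end of round $t$.

\begin{lemma}
\label{lem-quiet}
Let $t>T$. Suppose that no node within distance $D$ of $v$ raises an alarm in round $t$ or round $t+1$. Then all tables are correct for $V$ at the end of round $t$, and no node at all raises an alarm in round $t$.
\end{lemma}
\begin{proof}
In round $t+1$ these nodes keep their tables and check them against heartbeats sent in round $t$. So they satisfy the constraints at the end of round $t$. Let $C$ be the set given by Lemma~\ref{lem-sound}.

In round $t$ the nodes of $C$ have empty stores, and their tables point only into $C$. Suppose that the address of some $x\in C$ is resident in round $t$ at a node $y\notin C$. If it is in the table of $y$, then $x$ receives a heartbeat that violates Constraint 6. If it is in the store of $y$, then $y$ is awake, and $x$ receives a hello from outside its table. In both cases $x$ raises an alarm in round $t+1$, a contradiction.

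So no edge of $P_t$ leaves $C$. By Lemma~\ref{lem-connected}, $C=V$, and both claims follow.
\end{proof}

\begin{lemma}
\label{lem-wake}
If some node raises an alarm in a round $t>T$, then $c_{t+D+1}(v)\le D+1$ for every node $v$.
\end{lemma}
\begin{proof}
Suppose that $c_{t+D+1}(v)\ge D+2$. We show by induction on $i\le D$ that every node $y$ at distance $i$ from $v$ satisfies
\[
c_{t+D+1-i}(y)\ge D+2-i.
\]
The case $i=0$ is our assumption. Suppose that the inequality holds for $y$. Counters rise by at most one per round, so the counter of $y$ is positive in all of the rounds $t,\ldots,t+D+1-i$. Thus $y$ raises no alarm in these rounds, and its table does not change. In the last of them it receives a heartbeat from each node $z$ in its table, by Constraint 6. Line 4 of Algorithm 1 then gives $c_{t+D-i}(z)\ge D+1-i$. This completes the induction.

The argument also shows that no node within distance $D$ of $v$ raises an alarm in round $t$ or $t+1$. By Lemma~\ref{lem-quiet}, there is no alarm anywhere in round $t$, a contradiction.
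\end{proof}

\subsection{Proof of convergence}

\begin{theorem}
\label{thm-converge}
From every configuration with a connected knowledge graph, Algorithm 1 reaches a legal configuration within $5T+2K+D+2=O(\log N)$ rounds.
\end{theorem}
\begin{proof}
Call a run started after round $T$ \emph{full} if all nodes are awake when it starts, and \emph{empty} if none is. By Lemmas~\ref{lem-fresh} and~\ref{lem-connected}, a full run releases at every node the correct table for $V$ and nothing else. An empty run does nothing.

Suppose first that there is no alarm in rounds $T+1,\ldots,2T+K+1$. The least counter rises in each of these rounds until it reaches $K$. So all runs started in rounds $T+K,\ldots,2T+K$ are empty. At the end of round $2T+K$ the stores are empty too, and the tables are correct by Lemma~\ref{lem-quiet}. This configuration is legal.

Otherwise there is an alarm in some round $t_0$ with $T<t_0\le2T+K+1$. Let $a=t_0+D+1$. By Lemma~\ref{lem-wake}, $c_t(v)\le t-t_0$ for all $v$ and all $t\ge a$. Since $t_0+K-1=a+2T+D$, the runs started in rounds $a,\ldots,a+2T+D$ are all full.

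We claim that every run started in a round $t\ge a$ is full or empty. Let $t>a+2T+D$, and assume the claim for all earlier rounds. Then the following hold through round $t$.
\begin{enumerate}
\item In round $a+T$ all nodes adopt correct tables, and no table changes afterwards. So from round $a+T+1$ on, all constraints are satisfied.
\item After round $a+T$, a node refreshes only addresses in its table. So all stores are empty from round $a+2T$ on.
\item Hellos sent from round $a+2T$ on follow table pointers, which are symmetric.
\end{enumerate}
Hence there is no alarm in rounds $a+2T+1,\ldots,t$. In each of these rounds, every counter becomes one more than the minimum over the node and its table neighbors, capped at $K$. The tables form a graph of diameter less than $D$. So from round $a+2T+D$ on, all counters are equal. The run started in round $t$ is therefore full or empty, which proves the claim.

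It follows that there is never an alarm after round $a+2T$. All counters reach $K$ by round $a+2T+K$, and all runs started from then on are empty. The configuration at the end of round $a+3T+K\le5T+2K+D+2$ is legal.
\end{proof}

\section{Congestion}
\label{sec-congestion}

Although many runs may start before the system is in order, only the $T$ runs in the initial configuration can release anything other than a correct table for some set of nodes. This is what keeps the load from compounding.

\begin{theorem}
\label{thm-load}
In every round of Algorithm 1, node $v$ has load $O(d(v)\log^9N)$.
\end{theorem}
\begin{proof}
We first bound the degree of $v$ in the union of all the graphs $P_t$. A heartbeat sent in round $1$ or later only repeats an edge given by a table. So the edges at $v$ have three sources.
\begin{enumerate}
\item The initial tables, stores and heartbeats give at most $d(v)$ edges.
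\item The values $e(v)$ of the $T$ initial runs sum to at most $d(v)$. By Lemma~\ref{lem-corrupt}, these runs release $O(T^2B^2d(v))$ edges at $v$.
\item By Lemma~\ref{lem-fresh}, each later run releases $O(\log N)$ edges at $v$. By Theorem~\ref{thm-converge}, only $O(\log N)$ of these runs are nonempty.
\end{enumerate}
The degree is therefore at most some $\Delta(v)=O(d(v)\log^6N)$.

Tables, stores and heartbeats put load $O(\Delta(v)\log N)$ on $v$. The initial runs together contribute $O(T^2B^3d(v))=O(d(v)\log^8N)$. The input graph of a fresh run is a subgraph of some $P_t$, so each fresh run contributes $O(B\Delta(v))$. At most $T+1$ runs are active in a round, which gives $O(TB\Delta(v))=O(d(v)\log^9N)$.
\end{proof}

In a legal configuration a node has only its table, its counter and its heartbeats. Theorems~\ref{thm-converge} and~\ref{thm-load} therefore prove Theorem~\ref{thm-main}.

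The components of a disconnected system evolve independently, and $d(v)=O(\log N)$ in a legal configuration. This gives a bound for the crash failures considered in~\cite{AS03}.

\begin{corollary}
Suppose that an arbitrary set of nodes crashes in a legal configuration. Within $O(\log N)$ rounds, and with load $O(\log^{10}N)$, each component of two or more survivors becomes the skip graph on its nodes.
\end{corollary}

The proofs allow any graphs $H_\nu$ of logarithmic degree. Taking $h=0$ and adding the cycle and tree edges to a given family, we obtain the following.

\begin{corollary}
For each $\nu\le N$, let $F_\nu$ be a graph on $\{1,\ldots,\nu\}$ with maximum degree at most $\Delta=O(\log N)$. There is a deterministic protocol that stabilizes to the overlay $F_n$ on the ranks, with the time and recovery load of Theorem~\ref{thm-main}. Afterwards each node has at most five additional pointers and load $O(\Delta+1)$.
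\end{corollary}

This covers sorted lists, hypercubic networks, Chord's finger graph on ranks, and constant-degree expanders. For completeness we include the standard lower bounds (see~\cite{AAC05,AS25}). They show that the time is optimal and that communication must grow linearly with $d(v)$.

\begin{theorem}
\label{thm-lower}
Every protocol that builds a skip graph, even a randomized one with unlimited communication, needs at least $\log(n-1)$ rounds from some initial configuration. From another, a node $v$ with $d(v)=\Theta(n)$ must send $\Omega(n)$ words in total.
\end{theorem}
\begin{proof}
A new edge of the knowledge graph joins two nodes that were both known to the sender of a message. So one round at most halves any distance. Start from a path whose two ends have consecutive keys. These ends must become adjacent, which takes at least $\log(n-1)$ rounds.

For the second claim, let $v$ hold the addresses of all other nodes, and let no other addresses be stored. A node $w$ learns no address until $v$ either writes to $w$ or passes on the address of $w$. So $v$ sends at least one word for each $w$.
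\end{proof}

\section{Related Work}
\label{sec-related}

The closest results are those on Skip$^+$~\cite{JRS14}, the Transitive Closure Framework~\cite{BGP13}, Avatar~\cite{Ber15} and supervised linearization~\cite{AS25}, compared in the introduction. Berns extended Avatar to other target topologies, with a time bound proportional to the diameter of the target times $\log N$~\cite{Ber21a}, and separately to Chord~\cite{Ber21b}. Like Avatar and the construction of G\"otte et al.~\cite{GHSW23}, our protocol assumes a bound on the size of the network. The protocols of~\cite{JRS14,BGP13,AS25} do not.

Several of our tools are borrowed. Keeping every stage of a computation alive at once is the rollback method of Awerbuch and Varghese~\cite{AV91}, in the synchronous form described in~\cite{LSW09}. Rules 2 and 3 restrict a run to the connectivity-preserving primitives studied by Koutsopoulos, Scheideler and Strothmann~\cite{KSS17}. Rewinding follows Bennett's way of erasing intermediate results~\cite{Ben73}. The table is a proof labeling~\cite{KKP10}; Aradhya and Scheideler~\cite{AS25} also combine a tree certificate with routing on a hypercubic structure. The minimum-plus-one counter is a standard device for synchronizing clocks~\cite{ADG91}.

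The merge operation adapts ideas from parallel connectivity. Nisan, Szemer\'edi and Wigderson~\cite{NSW92} and Karger, Nisan and Parnas~\cite{KNP99} grow components by rapidly increasing factors using short walks. The splicing of rings comes from Euler tour algorithms~\cite{AV84}. Deterministic connectivity in logarithmic time is known for the EREW PRAM~\cite{CHL01}, but that model lets a processor reach any memory cell, whereas an overlay node must first learn an address.

What is new here is the combination of a deterministic logarithmic-time construction with rules that confine a corrupted run, and a cleanup that removes even the input of a fresh run under the same rules. Together they let continual recomputation work on a network that the computation itself rewrites.

\section{Conclusion}
\label{sec-conclusion}

A skip graph can recover from an arbitrary connected state in the time it takes to search it. This requires no randomness, no supervisor and no heavily loaded node, and the recovered structure has the same asymptotic size as an ordinary skip graph.

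Several problems remain. Our protocol depends on synchronous rounds and on the bound $N$, and it would be good to remove either assumption. We have not tried to minimize the factor $\log^9N$, and the sorting networks and exploration sequences make the constants impractical. Any fault, however small, triggers a global rebuild, so one would like a protocol that is equally fast but whose total work depends on the extent of the damage. Finally, the analysis assumes that faults stop for $O(\log N)$ rounds. Recovery under continuing churn or Byzantine behavior is open.

\end{document}
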